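\documentclass{amsart}
\usepackage{mathptmx, amssymb, colonequals}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\def\fraka{\mathfrak{a}}
\def\frakb{\mathfrak{b}}
\def\frakm{\mathfrak{m}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\ge{\geqslant}
\def\le{\leqslant}

\begin{document}
\title{On the optimal exponent in an ideal membership problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a regular ring $R$ of dimension $n$, let $\kappa(R)$ be the least $k$ such that $f_1^k\cdots f_{n+1}^k\in(f_1^{k+1},\dots,f_{n+1}^{k+1})R$ for all $f_i\in R$. By a theorem of Hochster, $\kappa(R)\le n$. We compute $\kappa(R)$ for every regular ring of prime characteristic. In characteristic zero we show that no bound independent of $n$ exists: polynomial rings satisfy $\kappa(R)>\log_2n-\log_2\log_2n$. For homogeneous general polynomials, by contrast, we prove that $k=1$ works in all characteristics and for arbitrary degrees. This removes both restrictions from a theorem of Hochster, Jeffries, KC, and Singh.
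\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a regular ring of finite dimension $n\ge1$. Given $f_1,\dots,f_{n+1}\in R$ and $k\ge0$, consider the ideal membership
\begin{equation}
\label{eq:main}
\tag{$\dagger$}
f_1^k\cdots f_{n+1}^k\ \in\ (f_1^{k+1},\ \dots,\ f_{n+1}^{k+1})R,
\end{equation}
which persists when $k$ is increased. Write $\kappa(R)$ for the least $k$ such that~\eqref{eq:main} holds for every choice of the $f_i$. Hochster deduced from the Brian\c con-Skoda theorem~\cite{LS} that
\[
\kappa(R)\ \le\ n;
\]
see \cite[Section~1]{HJKS}. The sharpness of this bound was studied by Hochster, Jeffries, KC, and Singh~\cite{HJKS}. We strengthen their results in three ways.

For homogeneous \emph{general} polynomials of a common degree $d$, they prove~\eqref{eq:main} with $k=1$ when the characteristic is zero or exceeds $2dn-n$, and with $k\ge n/2$ in any characteristic \cite[Theorems~2.1 and~2.2]{HJKS}. Theorem~\ref{theorem:general} gives $k=1$ with no condition on the characteristic or on the degrees.

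In characteristic $p>0$, they prove that $\kappa(R)\le p-1$, and that $\kappa(\FF_p[x_1,\dots,x_n])=n$ if $dn<p\le dn+d-n$ for some $d$ \cite[Theorem~3.1 and Example~5.2]{HJKS}. In Section~\ref{section:p} we settle the problem in prime characteristic: \emph{every} regular ring of dimension $n$ and characteristic~$p$ has
\[
\kappa(R)\ =\ \min\left\{n,\ \left\lfloor\frac{p-1}{\lceil(p-1)/(n+1)\rceil}\right\rfloor\right\}.
\]

In characteristic zero, the examples in \cite{HJKS} rule out only $k\le1$, and \cite[Question~3.7]{HJKS} asks whether $k=2$ works for ternary forms of equal degree. In Section~\ref{section:zero} we show that each exponent $k\ge1$ fails in dimension $k2^k$, and that $k=2$ already fails in dimension four. We do not determine the exact growth of $\kappa$ in characteristic zero, nor its value in dimension three.

All rings are commutative and noetherian.

\section{General polynomials in arbitrary characteristic}

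\begin{theorem}
\label{theorem:general}
Let $\FF$ be an infinite field, and set $R\colonequals\FF[x_1,\dots,x_n]$. Let $d_1,\dots,d_{n+1}$ be positive integers with sum $D$, and let $f_1,\dots,f_{n+1}$ be homogeneous general polynomials with $\deg f_i=d_i$. Then
\[
(x_1,\dots,x_n)^D\ \subseteq\ (f_1^2,\ \dots,\ f_{n+1}^2)R.
\]
In particular, $f_1\cdots f_{n+1}\in(f_1^2,\dots,f_{n+1}^2)R$.
\end{theorem}

The argument in \cite{HJKS} specializes to powers of linear forms and uses the strong Lefschetz property~\cite{Stanley}, which can fail in small characteristic. We specialize instead to a chain of binary forms. Adjoining one variable at a time while tracking Jordan blocks is a familiar device in the study of Lefschetz properties, see~\cite{HMMNWW}. The input needed for squares is the following:

\begin{lemma}
\label{lemma:binary}
Fix positive integers $a$ and $d$. For a general form $Q\in\FF[x,y]$ of degree $d$, the ring $M\colonequals\FF[x,y]/(x^a,Q^2)$ is artinian, and
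\[
{[M/y^cM]}_j=0\qquad\text{whenever } c\ge1 \text{ and } 2j\ge a+c+2d-1.
\]
\end{lemma}

\begin{proof}
If $y^d$ occurs in $Q$, then $M$ is artinian with socle degree $a+2d-2$, so only finitely many pairs $(c,j)$ need attention. For each pair, the required vanishing is an open condition on $Q$. It therefore suffices to fix $(c,j)$ and find one form $Q$ satisfying that condition.

The interval $[a+2d-1-j,\ j-c+1]$ contains at least two integers, and hence an even integer $2t$. Let $e$ be the integer in $[0,d]$ nearest to $t$, and take $Q\colonequals x^ey^{d-e}$. If a monomial $x^iy^{j-i}$ is not in $(x^a,y^c)$, then
\[
i\ \ge\ j-c+1\ \ge\ 2t\qquad\text{and}\qquad j-i\ \ge\ j-a+1\ \ge\ 2(d-t).
\]
Since $e\le\max\{t,0\}$ and $d-e\le\max\{d-t,0\}$, the monomial is a multiple of $Q^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:general}]
The containment says that the map $\bigoplus_i{[R]}_{D-2d_i}\to{[R]}_D$ given by the $f_i^2$ is surjective. This is an open condition, so one example suffices.

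A graded $\FF[y]$-module of finite length is a direct sum of graded cyclic modules. We call a cyclic summand that is nonzero precisely in degrees $u,u+1,\dots,v$ a \emph{string} $[u,v]$, and call $u+v$ its \emph{weight}. For $1\le i\le n$, we construct forms $f_i\in\FF[x_1,\dots,x_i]$ of degree $d_i$ such that
\[
A_i\colonequals\FF[x_1,\dots,x_i]/(f_1^2,\dots,f_i^2)
\]
is a finite direct sum of strings over $\FF[x_i]$, each of weight at most $2(d_1+\dots+d_i)-1$.

Start with $f_1\colonequals x_1^{d_1}$. Given $A_i$ with $i<n$, write $x\colonequals x_i$, $y\colonequals x_{i+1}$, and $d\colonequals d_{i+1}$. Choose $Q$ satisfying Lemma~\ref{lemma:binary} for each $a$ that is the length of a string of $A_i$, and set $f_{i+1}\colonequals Q(x,y)$. Then
\[
A_{i+1}\ =\ A_i\otimes_{\FF[x]}\FF[x,y]/(Q^2),
\]
so a string $[u,v]$ of $A_i$ contributes the direct summand $M(-u)$, where $M=\FF[x,y]/(x^a,Q^2)$ and $a=v-u+1$. Let $[u',v']$ be a string of $M$ over $\FF[y]$, and put $c\colonequals v'-u'+1$. Since $M/y^cM$ is nonzero in degree $v'$, the lemma gives $2v'\le a+c+2d-2$, that is,
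\[
u'+v'\ \le\ a+2d-1.
\]
The corresponding string of $M(-u)$ thus has weight at most $2u+a+2d-1=u+v+2d$. This completes the induction.

Finally, take $f_{n+1}\colonequals x_n^{d_{n+1}}$. If $A_n/f_{n+1}^2A_n$ is nonzero in degree $j$, then some string $[u,v]$ of $A_n$ has $j\le v$ and $j\le u+2d_{n+1}-1$. Adding these gives $2j\le2D-2$, so $j<D$.
\end{proof}

The exponent $D$ cannot be lowered in this generality. For general linear forms in characteristic two, the squares generate $(x_1^2,\dots,x_n^2)$, which omits the monomial $x_1\cdots x_n$ of degree $D-1$.

\section{The optimal bound in positive characteristic}
\label{section:p}

\begin{theorem}
\label{theorem:p}
Let $R$ be a regular ring of dimension $n\ge1$ and prime characteristic $p$. Set $b\colonequals\lceil(p-1)/(n+1)\rceil$. Then
\[
\kappa(R)\ =\ \min\big\{n,\ \lfloor(p-1)/b\rfloor\big\}.
\]
\end{theorem}

This tells us exactly when each of the two earlier bounds is attained:

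\begin{corollary}
\label{corollary:p}
With $R$ as above, $\kappa(R)=p-1$ if and only if $p\le n+1$. Moreover, $\kappa(R)=n$ if and only if $p-1$ lies in the additive semigroup generated by $n$ and $n+1$. The latter holds for all $p>n(n-1)$.
\end{corollary}

\begin{proof}
If $p\le n+1$ then $b=1$, and otherwise $\kappa(R)\le n<p-1$. This gives the first assertion. Next, $\kappa(R)=n$ precisely if $nb\le p-1$. Equivalently, $nb'\le p-1\le(n+1)b'$ for some integer~$b'$, which is the semigroup condition. The semigroup contains every integer that is at least $n(n-1)$.
\end{proof}

Both halves of the proof of Theorem~\ref{theorem:p} use the next lemma. It is a form of the duality employed in the proofs of \cite[Theorem~3.1 and Proposition~5.1]{HJKS}.

\begin{lemma}
\label{lemma:duality}
Let $f_1,\dots,f_n$ be a system of parameters for a regular local ring $R$, and let $g\in R$ and $m\ge1$. Set $\fraka\colonequals(f_1,\dots,f_n)R$ and $\frakb\colonequals(f_1^m,\dots,f_n^m)R$. Then
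\[
(f_1\cdots f_ng)^{m-1}\ \notin\ \frakb+g^mR
\]
if and only if there exists $u\in R$ with $ug^m\in\frakb$ and $ug^{m-1}\notin\fraka$.
\end{lemma}

\begin{proof}
Since $R/\frakb$ is artinian Gorenstein, $\frakb+g^mR=\frakb:(\frakb:g^m)$. The displayed condition thus says that some $u\in\frakb:g^m$ has $ug^{m-1}(f_1\cdots f_n)^{m-1}\notin\frakb$. As the $f_i$ form a regular sequence, $\frakb:(f_1\cdots f_n)^{m-1}=\fraka$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:p}]
We first prove the upper bound. Given that $\kappa(R)\le n$, it remains to prove~\eqref{eq:main} for $k=m-1$, where $m$ is an integer with $mb>p-1$. Set $\beta\colonequals\lfloor(p-1)/m\rfloor$. Then $\beta\le b-1$, and therefore
\begin{equation}
\label{eq:beta}
(n+1)\beta\ \le\ p-2\qquad\text{and}\qquad m(\beta+1)\ \ge\ p.
\end{equation}
Only these two inequalities are used below, and they remain true when $n$ is decreased.

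The membership may be checked locally. In a localization of dimension $n'\le n$, it follows from the corresponding membership for $f_1,\dots,f_{n'+1}$. We may thus assume that $(R,\frakm)$ is local of dimension $n$, and that all $f_i$ lie in $\frakm$. As in \cite[Lemma~3.3]{HJKS}, we may also assume that $f_1,\dots,f_n$ is a system of parameters. Indeed, prime avoidance achieves this after a change modulo $\frakm^t$, for any $t$, and ideals of $R$ are $\frakm$-adically closed.

Use the notation of Lemma~\ref{lemma:duality} with $g\colonequals f_{n+1}$, and suppose that $ug^m\in\frakb$. Set $j\colonequals p-\beta-1$. By~\eqref{eq:beta} we have $j\ge n\beta+1$, so
\[
\frakb^j\ \subseteq\ \big(f_1^{m(\beta+1)},\ \dots,\ f_n^{m(\beta+1)}\big)R\ \subseteq\ \fraka^{[p]}.
\]
Moreover, $j\le p$ and $mj=mp-m(\beta+1)\le(m-1)p$. Hence
\[
(ug^{m-1})^p\ \in\ (ug^m)^jR\ \subseteq\ \fraka^{[p]}.
\]
The Frobenius endomorphism of $R$ is faithfully flat~\cite{Kunz}, so $ug^{m-1}\in\fraka$. Lemma~\ref{lemma:duality} now gives~\eqref{eq:main}.

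For the lower bound, set $m\colonequals\min\{n,\lfloor(p-1)/b\rfloor\}$. We show that~\eqref{eq:main} fails for $k=m-1$. We claim that, for each large power $q$ of $p$, there are nonnegative integers $\alpha_0,\dots,\alpha_n$ that add without carrying in base $p$ and satisfy
\begin{equation}
\label{eq:digits}
\alpha_0+\dots+\alpha_n=q-1\qquad\text{and}\qquad m(\alpha_i+1)\le q\quad\text{for all } i.
\end{equation}
If $(n+1)b=p-1$, take $\alpha_i\colonequals(q-1)/(n+1)$, all of whose digits equal $b$. The inequality holds for large $q$ because $m<n+1$. Otherwise $(n+1)b\ge p$, so we can write $p-1=b_0+\dots+b_n$ with $0\le b_i\le b$ and $b_0<b$. Take
\[
\alpha_0\colonequals(b_0+1)\frac qp-1\qquad\text{and}\qquad\alpha_i\colonequals b_i\frac qp\quad\text{for } 1\le i\le n.
\]
These add to $q-1$ without carrying. Each is at most $bq/p$, so
\[
m(\alpha_i+1)\ \le\ (p-1)q/p+m\ \le\ q
\]
once $q\ge mp$. This proves the claim.

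Choose a maximal ideal $\frakm$ of height $n$, and elements $x_1,\dots,x_n\in R$ that generate $\frakm R_\frakm$. Set $d\colonequals\lfloor q/m\rfloor$ and $\ell\colonequals x_1+\dots+x_n$. By~\eqref{eq:digits}, each $\alpha_i$ is less than $d$. Following \cite[Example~5.2]{HJKS}, with $q$ in place of $p$, take
\[
f_i\colonequals x_i^d\quad\text{for } 1\le i\le n,\qquad g\colonequals\ell^d,\qquad u\colonequals\ell^{q-md}.
\]
We apply Lemma~\ref{lemma:duality} in $R_\frakm$. First, $ug^m=x_1^q+\dots+x_n^q$ lies in $\frakb$. Next, $ug^{m-1}=\ell^{q-d}$ divides
\[
\ell^{q-1-\alpha_0}\ =\ \ell^{\alpha_1+\dots+\alpha_n}.
\]
A multinomial coefficient is nonzero modulo $p$ when its lower entries add without carrying~\cite{Dickson}, so $x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ occurs in this power with nonzero coefficient. By Cohen's structure theorem, $R_\frakm/\fraka\cong(R/\frakm)[x_1,\dots,x_n]/(x_1^d,\dots,x_n^d)$. Hence $ug^{m-1}\notin\fraka$. Thus~\eqref{eq:main} fails for $f_1,\dots,f_n,g$ in $R_\frakm$, and so also in $R$.
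\end{proof}

The digit computation above parallels Hern\'andez's calculation of $F$-pure thresholds of diagonal hypersurfaces~\cite{Hernandez}.

\begin{example}
In dimension three, $\kappa(R)=3$ for all $p\ge5$. In dimension four, the values of $\kappa(R)$ for $p=2,3,5,7$ are $1,2,4,3$ respectively, and $\kappa(R)=4$ for $p\ge11$. Thus $\kappa(R)$ is not monotone in $p$, and it can be less than $\min\{n,p-1\}$.
\end{example}

\begin{example}
The bound $\kappa(R)\le n$ is attained in mixed characteristic in every dimension; dimension two is treated in \cite[Example~3.5]{HJKS}. Take $p>n(n-1)$, so that $m=n$ in the construction above. With $q$ as there, set
\[
R\colonequals\ZZ_p[[x_1,\dots,x_n]]/(p-x_1^q).
\]
This is a regular local ring of dimension $n$. It surjects onto $\FF_p[x_1,\dots,x_n]/(f_1^n,\dots,f_n^n,g^n)$, in which $(f_1\cdots f_ng)^{n-1}$ is nonzero. Hence $\kappa(R)=n$.
\end{example}

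\section{Polynomial rings of characteristic zero}
\label{section:zero}

By Theorem~\ref{theorem:p}, $\kappa(R)$ stays bounded as the dimension grows in any fixed prime characteristic. Characteristic zero behaves differently:

\begin{theorem}
\label{theorem:zero}
Let $\FF$ be a field of characteristic zero, and set $R\colonequals\FF[x_1,\dots,x_n]$. If $k\ge1$ and $n\ge k2^k$, then there exist $f_1,\dots,f_{n+1}\in R$ with
\[
f_1^k\cdots f_{n+1}^k\ \notin\ (f_1^{k+1},\ \dots,\ f_{n+1}^{k+1})R.
\]
Consequently, $\kappa(R)>\log_2n-\log_2\log_2n$ for all $n\ge2$.
\end{theorem}

In place of the Frobenius identity, we use a polynomial whose square lies unexpectedly deep in the ideals generated by powers of the variables. Cancelling a term in a power of a small polynomial, and then iterating, is in the spirit of the work of R\'enyi and Erd\H{o}s on squares with few terms~\cite{Renyi, Erdos}.

\begin{lemma}
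\label{lemma:square}
Fix $m\ge2$, and set $r\colonequals2^{m-1}$. There exists $w\in\overline{\QQ}[x_1,\dots,x_r]$ with
\[
w\ \notin\ (x_1^{m+1},\ \dots,\ x_r^{m+1})\qquad\text{and}\qquad w^2\ \in\ \big(x_1^{m(m+1)},\ \dots,\ x_r^{m(m+1)}\big).
\]
\end{lemma}

\begin{proof}
For each $c\ge2$, we construct a polynomial $h_c$ in $s\colonequals2^{c-2}$ variables $t_1,\dots,t_s$, and a nonzero scalar $\gamma_c$, such that
\begin{equation}
\label{eq:induction}
h_c\ \equiv\ \gamma_c\,t_1\cdots t_s\ \bmod(t_1^2,\dots,t_s^2)\qquad\text{and}\qquad h_c^2\ \in\ (t_1^c,\dots,t_s^c).
\end{equation}
Begin with $h_2\colonequals t_1$. Given $h_c$, consider $P\colonequals x^2+\lambda xy+y^2$. The only monomial of degree $2c$ outside $(x^{c+1},y^{c+1})$ is $x^cy^c$, and its coefficient in $P^c$ is
\[
\sum_{0\le i\le c/2}\frac{c!}{i!\,i!\,(c-2i)!}\,\lambda^{c-2i}.
\]
Since $c\ge2$, this polynomial in $\lambda$ has at least two terms, and hence a nonzero root in $\overline{\QQ}$. Taking $\lambda$ to be such a root, we obtain
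\[
P\equiv\lambda xy\ \bmod(x^2,y^2),\qquad P^2\in(x^2,y^2),\qquad P^c\in(x^{c+1},y^{c+1}).
\]
Now set
\[
h_{c+1}\colonequals h_c\big(P(x_1,y_1),\ \dots,\ P(x_s,y_s)\big),
\]
a polynomial in $2s$ variables. By the first two properties of $P$, it is congruent to $\gamma_c\lambda^s\prod_ix_iy_i$ modulo the squares of the variables. By the third, its square lies in the ideal generated by their $(c+1)$-st powers. This proves~\eqref{eq:induction} for all $c$.

Take $w\colonequals h_{m+1}(x_1^m,\dots,x_r^m)$. The assertion about $w^2$ is immediate from~\eqref{eq:induction}. Since $2m\ge m+1$, the image of $w$ modulo $(x_1^{m+1},\dots,x_r^{m+1})$ is $\gamma_{m+1}(x_1\cdots x_r)^m$, which is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:zero}]
Set $m\colonequals k+1$, and let $\KK$ be a finite extension of $\FF$ over which the polynomial $w$ of Lemma~\ref{lemma:square} is defined. In $S\colonequals\KK[x_1,\dots,x_n]$, choose $k$ disjoint sets of $2^k$ variables, and let $w_1,\dots,w_k$ be the copies of $w$ in these sets. Put
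\[
f_i\colonequals x_i^{m+1}\quad\text{for } 1\le i\le n,\qquad g\colonequals w_1+\dots+w_k,
\]
and let $\fraka\colonequals(f_1,\dots,f_n)S$ and $\frakb\colonequals(f_1^m,\dots,f_n^m)S$. Each $w_j^2$ lies in $\frakb$, so
\[
g^{k+1}\ \in\ \frakb\qquad\text{and}\qquad g^k\ \equiv\ k!\,w_1\cdots w_k\ \bmod\fraka.
\]
The $w_j$ are nonzero modulo $\fraka$ and involve disjoint sets of variables, so their product is nonzero in the artinian local ring $S/\fraka$. Applying Lemma~\ref{lemma:duality} at the origin with $u=1$, we see that $(f_1\cdots f_ng)^k$ is nonzero in
\[
B\colonequals S/(f_1^{k+1},\ \dots,\ f_n^{k+1},\ g^{k+1}).
\]

By the primitive element theorem, $R$ has a maximal ideal with residue field $\KK$. The completion of $R$ at that ideal is a power series ring in $n$ variables over $\KK$, so $R$ surjects onto the artinian local ring $B$. Any lifts of $f_1,\dots,f_n,g$ to $R$ have the required property.

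For the last assertion, take $k\colonequals\lfloor\log_2n-\log_2\log_2n\rfloor$. Then $k2^k\le n$, so $\kappa(R)\ge k+1$; when $k=0$ this inequality is trivial.
\end{proof}

For $k=2$, a classical identity halves the number of variables:

\begin{example}
\label{example:four}
Let $\FF$ have characteristic zero. The binary forms
\[
F\colonequals x^4-8xy^3,\qquad G\colonequals x^3y+y^4,\qquad W\colonequals x^6+20x^3y^3-8y^6
\]
satisfy $W^2=F^3+64G^3$, a version of the tetrahedral relation~\cite{Klein}. The forms $F$ and $G$ are coprime. Consider the linear functional on sextics that sends $x^6$, $x^3y^3$, $y^6$ to $8$, $1$, $-1$ respectively, and the other monomials to zero. It vanishes on the sextics in $(F,G)$ and sends $W$ to~$36$, so $W\notin(F,G)$. In $R\colonequals\FF[x_1,x_2,x_3,x_4]$, take
\begin{gather*}
f_1\colonequals F(x_1,x_2),\quad f_2\colonequals G(x_1,x_2),\quad f_3\colonequals F(x_3,x_4),\quad f_4\colonequals G(x_3,x_4),\\
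f_5\colonequals W(x_1,x_2)+W(x_3,x_4).
\end{gather*}
Then $f_5^3\in(f_1^3,\dots,f_4^3)R$, whereas $f_5^2\equiv2W(x_1,x_2)W(x_3,x_4)$ is nonzero modulo $(f_1,\dots,f_4)R$. By Lemma~\ref{lemma:duality},
\[
(f_1f_2f_3f_4f_5)^2\ \notin\ (f_1^3,\ f_2^3,\ f_3^3,\ f_4^3,\ f_5^3)R.
\]
\end{example}

The exponent is also unbounded for forms of equal degree, and for rings of mixed characteristic with a fixed prime $p$:

\begin{corollary}
Suppose that $k\ge1$ and $n>k2^{k+1}$.
\begin{enumerate}
\item For each field $\FF$ of characteristic zero and each large $d$, there are homogeneous polynomials $f_1,\dots,f_{n+1}\in\FF[x_1,\dots,x_n]$ of degree $d$ for which~\eqref{eq:main} fails.
\item For each prime $p$, one has $\kappa(\ZZ_{(p)}[x_1,\dots,x_{n-1}])>k$.
\end{enumerate}
\end{corollary}

\begin{proof}
Split $x_1,\dots,x_{n-1}$ into two sets, each with at least $k2^k$ elements, and apply Theorem~\ref{theorem:zero} to each set. This yields $n+1$ polynomials in $\FF[x_1,\dots,x_{n-1}]$. They violate~\eqref{eq:main}, since a tensor product of nonzero vectors is nonzero. For (1), homogenize them to degree $d$ using $x_n$. The membership still fails, as one sees by setting $x_n=1$. For (2), take $\FF=\QQ$ and clear denominators, noting that $\ZZ_{(p)}[x_1,\dots,x_{n-1}]$ has dimension $n$.
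\end{proof}

The same argument turns Example~\ref{example:four} into ten sextic forms in nine variables for which $k=2$ fails. Our constructions do not reach three variables, so \cite[Question~3.7]{HJKS} is not resolved here. They also leave a gap between a logarithmic lower bound and a linear upper bound:

\begin{question}
Is $\kappa(\CC[x_1,\dots,x_n])=O(\log n)$?
\end{question}

\subsection*{AI disclosure}
The proofs and the text of this paper were produced by generative AI.

\end{document}
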